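\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\SL}{SL}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}

\title{Classification of Rank 2 Cluster Varieties\\ with Arbitrary Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rank $2$ cluster variety has an associated log Calabi--Yau surface $U$. Mandel proved that the tropicalization $U^{\trop}$ determines the deformation type of $U$ when its inverse monodromy is one of Kodaira's. We classify the deformation types for every monodromy: they are the connected components of an explicit finite graph read off from $U^{\trop}$. We then prove that deformation equivalence of Looijenga pairs is PSPACE-complete. So, unless $\mathrm{P}=\mathrm{PSPACE}$, the graph cannot be replaced by any invariant or normal form computable in polynomial time. The same construction shows that mutation equivalence of quivers is PSPACE-hard already for exchange matrices of rank $2$. We also determine the image of the cluster modular group in $\Aut(U^{\trop})$, and disprove Mandel's conjecture that it is the whole group.
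\end{abstract}

\noindent{\it Key words:} cluster varieties; log Calabi--Yau surfaces; toric models; cluster modular group; PSPACE-completeness

\section{Introduction}

In \cite{Man}, Mandel sorts the cluster varieties whose exchange matrix has rank $2$ by the deformation type of a general fiber $U$ of the $\mathcal{X}$-space, a relation that he calls fiberwise-equivalence. By \cite{GHKbir}, these fibers are essentially the log Calabi--Yau surfaces. Mandel's main results single out the cases where the inverse monodromy of $U^{\trop}$ is on Kodaira's list, and show that $U^{\trop}$ then determines $U$ up to strong deformation equivalence \cite[Theorems 4.4, 4.7 and 5.8]{Man}. The other cases, which include all hyperbolic monodromies, are characterized there, but the deformation types within them are not separated. We separate them for every monodromy, and we determine how hard the resulting classification problem is.

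We work over $\mathbb{C}$. A {\it Looijenga pair} $(Y,D)$ is a smooth projective rational surface with an anticanonical cycle of rational curves $D=D_1+\dots+D_n$, and $U=Y\setminus D$ is its {\it interior}. Blowing up a node of $D$, called a {\it toric blowup}, does not change $U$, so we always assume $n\geq3$. The {\it cycle} of the pair is $d=(-D_1^2,\dots,-D_n^2)$. A {\it toric model} is a map from $(Y,D)$ to a toric pair which is a composition of blowups at smooth points of the boundary.

\subsection{Outline of the paper}

{\bf Toric cycles:} Section~\ref{toric} attaches a finite graph $\T(d)$ to each cycle $d$. Its vertices are the cycles $t$ of toric surfaces with $t_i\leq d_i$ for all $i$. Its edges join $t$ to $t+\e_i-\e_j$ when the $i$-th and $j$-th rays of the fan of $t$ are opposite.

{\bf Classification:} Theorem~\ref{main} says that, for any $U^{\trop}$, the strong deformation types are in bijection with the components of $\T(d)$. Here $d$ is the cycle of any compactification after each of its nodes has been blown up once.

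Finiteness of the set of types is proved in \cite{Fri}; see \cite{Ore} for a related result on monodromy factorizations. Classifications are known for short negative definite cycles \cite{Loo} and in the strictly semi-definite case \cite{Fri,Lut}. The negative definite types are the input to the count of smoothing components of a cusp in \cite{PS}. Our starting point is the theorem of Hacking and Keating \cite{HK}, building on \cite{Bla}, that two toric models are related by mutations after some unspecified toric blowups. The new step is Proposition~\ref{retract}: at the level of cycles, all of these blowups can be dispensed with. In the acyclic cases the components correspond to triangulations of a polygon (Theorem~\ref{acyclic}). This special case is close to work of Golla--Lisca \cite{GL} and Li--Min--Ning \cite[Appendix]{LMN}.

{\bf The negative definite cases:} One would like a similar normal form in general. Theorem~\ref{hard} shows that none can be computed in polynomial time unless $\mathrm{P}=\mathrm{PSPACE}$. Deciding whether two toric models define deformation equivalent pairs is PSPACE-complete, even when all integers are written in unary. Fiberwise-equivalence and mutation equivalence in rank $2$ are PSPACE-hard as well. The proof, in Section~\ref{negative}, encodes the rerouting of shortest paths, which Bonsma \cite{Bon} proved PSPACE-complete. For earlier NP-hardness results on quiver mutation, with no bound on the rank, see \cite{Sou}.

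{\bf Cluster modular groups:} In \cite[Conjecture 5.3]{Man} it is predicted that the cluster modular group surjects onto $\Aut(U^{\trop})$. Theorem~\ref{modular} identifies the image as a subgroup of finite index. The index is unbounded in the acyclic cases, and it can exceed $1$ in the negative definite cases too.

\section{Seeds as toric cycles}\label{toric}

\subsection{Markings}

The integral linear manifold $U^{\trop}$ of \cite{GHK1} is glued from $n$ unimodular cones, in such a way that the generators of their rays satisfy $w_{i-1}+w_{i+1}=d_iw_i$. Fix a manifold $B$ of this kind. By a {\it fan} in $B$ we mean a complete unimodular fan with at least three rays, labelled cyclically. The same relations define its cycle $d$.

A {\it marking} of $U$ is an isomorphism $U^{\trop}\cong B$. {\it Strong} deformation equivalence \cite[Section 5.4]{Man} is deformation equivalence of marked surfaces. Let $\Def(B)$ be the set of strong deformation types. The unmarked types are the orbits in $\Def(B)$ of the group of all integral linear automorphisms of $B$, including those reversing the orientation.

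A fan with cycle $d$ determines a compactification with cycle $d$ of each marked surface. Conversely, it determines a marking of each pair with cycle $d$. Toric blowups and blowdowns can be performed in families. So $\Def(B)$ is the set of deformation types of pairs with cycle $d$, where deformations must preserve the labels of the $D_i$. Deformations of pairs are understood in this sense unless we say otherwise.

\subsection{The graph $\T(d)$}

Call $t\in\Z^n$ a {\it toric cycle} if there is a complete unimodular fan in $\mathbb{R}^2$ whose generators $v_1,\dots,v_n$, in counterclockwise order, satisfy $v_{i-1}+v_{i+1}=t_iv_i$. The fan is unique up to $\SL_2(\Z)$, and $\sum t_i=3n-12$.

We say that $\{i,j\}$ is an {\it opposite pair} for $t$ if $v_i=-v_j$. In this case we may apply a unit shear fixing $v_i$ to one of the half-planes bounded by $\mathbb{R}v_i$. The two directions of shear give fans with cycles $t\pm(\e_i-\e_j)$, where $\e_1,\dots,\e_n$ is the standard basis of $\Z^n$. We call this {\it mutation along} $\{i,j\}$.

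\begin{dfn}
The graph $\T(d)$ has as vertices the toric cycles $t$ with $t\leq d$ coordinatewise. Two vertices are adjacent if they differ by a mutation.
\end{dfn}

The graph is finite because $\sum t_i$ is fixed. For $t\in\T(d)$, let $Y(t,d)$ be the pair obtained from the toric surface of $t$ by blowing up $d_i-t_i$ very general points of the $i$-th boundary component, for each $i$. Let $\mathbf{s}(t,d)$ be the multiset of vectors $u_a\in\Z^2$ consisting of $d_i-t_i$ copies of each $v_i$. It is the non-frozen part of a seed with exchange matrix $(u_a\wedge u_b)$, and the general fibers of its $\mathcal{X}$-space are the interiors of the pairs $Y(t,d)$, up to irrelevant loci. Every rank $2$ seed is fiberwise-equivalent to one of this form \cite[Section 2.4]{Man}.

Suppose that $t$ and $t+\e_i-\e_j$ are adjacent in $\T(d)$. Then $t_i<d_i$, so there is a blowup center on the $i$-th component. The toric surface has a ruling with the $i$-th and $j$-th components as sections. Contracting the proper transform of the fiber through this center, in place of the exceptional curve, gives a toric model of $Y(t,d)$ with cycle $t+\e_i-\e_j$. This is an {\it elementary transformation}, and it changes $\mathbf{s}(t,d)$ by the seed mutation at a copy of $v_i$ \cite{GHKbir}. In particular, the deformation type of $Y(t,d)$ is constant on the components of $\T(d)$.

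\subsection{Useful facts from \cite{Fri,GHKmod,HK}}\label{facts}

A pair is {\it generic} if $U$ contains no $(-2)$-curve. Every pair deforms to a generic one, and $Y(t,d)$ is generic \cite[Proposition 4.1]{GHKmod}. Parallel transport between generic pairs preserves the ample cone \cite[Section 5]{Fri}, so it matches the classes of $(-1)$-curves. A pair whose cycle is toric is itself toric \cite[Section 2]{Fri}. It follows that a generic pair deformation equivalent to $Y(t,d)$ has a toric model with cycle $t$.

We also use the following theorem; see \cite[Section 2.2]{Bou} for a statement in terms of seeds.

\begin{thm}[{\cite[Proposition 3.27]{HK}}]\label{HKthm}
Any two toric models of a generic pair are related, after suitable toric blowups, by a sequence of elementary transformations.
\end{thm}

\subsection{Rulings}

The next lemma is the usual argument for the existence of toric models (cf.\ \cite[Proposition 1.3]{GHK1}), keeping track of the blowups. A {\it ruling} is a morphism to $\PP^1$ with general fiber $\PP^1$.

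\begin{lem}\label{ruling}
Let $(Y,D)$ be generic.
\begin{enumerate}
\item If disjoint components $D_i$ and $D_j$ are sections of a ruling, then $(Y,D)$ has a toric model which contracts only components of singular fibers, none of them meeting $D_i$.
\item If $Y\neq\PP^2$, then some ruling has two components of $D$ as sections.
\end{enumerate}
\end{lem}

\begin{proof}
Consider any ruling, and let $H$ be the horizontal part of $D$. It has degree $2$ on the fibers. By adjunction and genericity, a component of a singular fiber that is not in $D$ is a $(-1)$-curve meeting $D$ once. So a singular fiber containing no component of $D$ consists of two such curves.

Suppose instead that a fiber contains a connected component $Z$ of $D-H$. Since $Z$ meets $H$ twice, the remaining components of the fiber miss $H$. They are therefore $(-1)$-curves meeting $Z$. They are disjoint, as two that met would form a whole fiber. Contract all such curves, and one component of each singular fiber of the first kind. Afterwards all singular fibers lie in the boundary.

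(1) In each fiber of the first kind, contract the curve meeting $D_j$. The resulting boundary consists of two disjoint sections and the supports of two fibers. So the pair is a toric blowup of a Hirzebruch surface with its toric boundary.

(2) Choose a ruling. We are done unless $H$ is irreducible. In that case $Z=D-H$ has at least two components. Make the contractions above, and then toric blowdowns in $Z$, to reach a pair $(Y',D')$ with $D'=H+K+K'$, where $K+K'$ is the only singular fiber. Then $D'^2=7$ and $D'\cdot K=D'\cdot K'=1$, so $D'\cdot H=5$. A curve disjoint from $D'$ would be a $(-2)$-curve in $U$, by the Hodge index theorem and adjunction. Hence $Y'$ is the del Pezzo surface of degree $7$.

Its three $(-1)$-curves form a chain, so we may assume that the third one, $K''$, meets $K$. As $K''\cdot D'=1$, it misses $H$ and $K'$. So $H$ and $K'$ are sections of the ruling $|K+K''|$, which we pull back to $Y$.
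\end{proof}

\subsection{Dissected polygons}\label{polygons}

By a {\it dissection} $\Delta$ of a convex $n$-gon we mean a subdivision by diagonals into triangles and exactly one quadrilateral. For a dissection or a triangulation, let $q_i$ be the number of triangles at the vertex $i$. As in \cite{CC}, a triangulation is recovered from $q$ by repeatedly cutting off vertices with $q_i=1$. Since $\sum q_i$ is known, all but one of the $q_i$ suffice.

The bare quadrilateral has $q=(0,0,0,0)$, the cycle of $\PP^1\times\PP^1$. Gluing a triangle to a side changes $q$ just as a toric blowup changes a cycle. So the vectors $q(\Delta)$ are exactly the cycles of the unimodular refinements of the fan of $\PP^1\times\PP^1$. The two diagonals of the quadrilateral are the opposite pairs given by the coordinate axes.

\section{Classification}\label{classification}

\subsection{Removing a toric blowup}

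\begin{lem}\label{flat}
Let $i,z,j$ be consecutive indices. Consider a path in $\T(d)$ without repeated vertices, with $t_z\leq0$ throughout and $t_z=0$ at both ends. Then $t_z=0$ throughout, and every step adds the same vector, either $\e_i-\e_j$ or $\e_j-\e_i$.
\end{lem}

\begin{proof}
If $t_z\leq0$, the angle from $v_i$ to $v_j$ through $v_z$ is at least $\pi$, with equality only for $t_z=0$. So the only possible opposite pairs are one containing $z$ and, when $t_z=0$, the pair $\{i,j\}$. A vertex with $t_z<0$ therefore has at most one neighbor whose $z$-th entry is at least $t_z$. Hence the minimum of $t_z$ on the path cannot be negative. All steps are then along $\{i,j\}$, and the path does not backtrack.
\end{proof}

Let $\tilde d$ be obtained from $d$ by a toric blowup. That is, insert an index $z$ between consecutive indices $i$ and $j$, put $\tilde d_z=1$, and increase the entries at $i$ and $j$ by $1$. Applying the same operation to toric cycles identifies $\T(d)$ with the full subgraph of $\T(\tilde d)$ on which $t_z=1$.

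\begin{prop}\label{retract}
Two vertices of $\T(d)$ which are joined by a path in $\T(\tilde d)$ are joined by a path in $\T(d)$.
\end{prop}

\begin{proof}
It suffices to treat a path without repeated vertices whose ends have $t_z=1$ and whose inner vertices $s^0,\dots,s^p$ have $t_z\leq0$. Then $s^0_z=s^p_z=0$. By Lemma~\ref{flat}, after reversing the path if necessary, $s^c=s^0+c(\e_j-\e_i)$.

Choose coordinates with $v_j=(1,0)$ and $v_i=(-1,0)$. The fans of the $s^c$ may be taken to agree in the upper half-plane. Their only ray in the open lower half-plane is $v_z$, and $-v_z=(x-c,1)$ for a fixed integer $x$. The vectors $(y,1)$ that generate rays form an interval of integers $y$: the two extreme rays of the open upper half-plane have this form, and every unimodular subdivision of the cone between them contains all the intermediate ones.

The first and last edges of the path change $t_z$. So $-v_z$ generates a ray for $c=0$ and $c=p$, and therefore for every $c$. Call its index $k_c$. Mutation along $\{z,k_c\}$ gives a vertex
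\[
\hat s^c=s^c+\e_z-\e_{k_c}
\]
of $\T(d)$, and $\hat s^0,\hat s^p$ are the ends of our path. It remains to join $\hat s^c$ to $\hat s^{c+1}$ in $\T(d)$.

Write $k=k_c$ and $k'=k_{c+1}$. The five rays $(z,j,k,k',i)$ form a unimodular fan, with cycle $(0,0,1,1,1)$ for $s^c$ and $(0,1,1,1,0)$ for $s^{c+1}$. The full fans arise from these by the same toric blowups, none of them in a cone containing $v_z$. Such blowups commute with mutations and add a fixed vector to the cycle, so we may ignore them. Then
\[
\hat s^c=(1,0,0,1,1),\qquad (1,1,0,0,1),\qquad \hat s^{c+1}=(1,1,1,0,0)
\]
is a sequence of two mutations, along $\{j,k'\}$ and $\{k,i\}$. The middle term has $t_z=1$ and is bounded by the coordinatewise maximum of the other two. So it lies in $\T(d)$.
\end{proof}

\subsection{The general case}

\begin{thm}[arbitrary monodromy]\label{main}
Let $\Sigma$ be a fan in $B$ with cycle $d$, and let $t,t'\in\T(d)$. The following are equivalent:
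\begin{enumerate}
\item The interiors of $Y(t,d)$ and $Y(t',d)$ are strongly deformation equivalent.
\item The images of $t$ and $t'$ are joined by a path in $\T(\tilde d)$, where $\tilde d$ is the cycle of some refinement of $\Sigma$.
\item $t$ and $t'$ are joined by a path in $\T(d)$.
\end{enumerate}
If $\Sigma$ is obtained from another fan by one toric blowup in each cone, then $t\mapsto Y(t,d)$ induces a bijection
\[
\pi_0\T(d)\longrightarrow\Def(B).
\]
For such a fan, $B$ determines $U$ up to strong deformation equivalence if and only if $\T(d)$ is connected.
\end{thm}

\begin{proof}
We have already seen (3)$\Rightarrow$(1). If (1) holds, then $Y(t,d)$ has toric models with cycles $t$ and $t'$, by Section~\ref{facts}. Apply Theorem~\ref{HKthm}, and refine $\Sigma$ to contain all the rays involved. This gives (2). Every refinement is a sequence of toric blowups, so (2)$\Rightarrow$(3) follows from Proposition~\ref{retract} by induction.

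For surjectivity, represent an element of $\Def(B)$ by a generic pair $(Y,D)$ for the coarser fan. If $Y=\PP^2$, the pair is toric. Otherwise Lemma~\ref{ruling}(2) gives a ruling with two sections in $D$. These become disjoint when all nodes are blown up, and Lemma~\ref{ruling}(1) then gives a toric model. Its cycle is a vertex of $\T(d)$ representing the given type.
\end{proof}

\subsection{The acyclic cases}

Suppose that some line in $B$ does not wrap. By \cite[Theorem 4.5]{Man}, there is a toric model whose blowups all lie on rays in a closed half-plane, which we may take to be rational. Choose a fan containing the two boundary rays of this half-plane, at least two rays in its interior, and a single ray $z$ outside it. Then $d_z=0$. Adding multiples of a boundary generator to the generator of $z$, we can also arrange that the ray $z'$ preceding $z$ has $d_{z'}=0$. So $B$ has a fan with indices $(z',z,1,\dots,r)$ and cycle
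\begin{equation}\label{normal}
d=(0,0,b_1,\dots,b_r),\qquad r\geq3.
\end{equation}

\begin{thm}[the acyclic cases]\label{acyclic}
For $d$ as in \eqref{normal}, the map $T\mapsto Y\big((0,0,q(T)),d\big)$ is a bijection onto $\Def(B)$ from the set of triangulations $T$ of an $r$-gon with $q(T)\leq b$.
\end{thm}

\begin{proof}
By Section~\ref{polygons}, the toric cycles with $t_{z'}=t_z=0$ are exactly the $(0,0,q(T))$. For a generic pair with cycle $d$, the pencil $|D_z|$ is a ruling with disjoint sections $D_{z'}$ and $D_1$. Lemma~\ref{ruling}(1) gives a toric model with $t_{z'}=t_z=0$, so the map is surjective.

Suppose that two such cycles define the same type. By Theorem~\ref{main} and Lemma~\ref{flat}, they differ by a multiple of $\e_{z'}-\e_1$. Both vanish at $z'$, so they are equal.
\end{proof}

\section{The negative definite cases}\label{negative}

\begin{thm}\label{hard}
The following problem is PSPACE-complete: given $d$ and $t,t'\in\T(d)$, decide whether $Y(t,d)$ and $Y(t',d)$ are deformation equivalent. It remains so if the entries are written in unary and $D$ is negative definite with all $d_i\geq2$.

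Moreover, fiberwise-equivalence of rank $2$ seeds and mutation equivalence of skew-symmetric integer matrices of rank $2$ (up to relabelling, with entries in binary) are PSPACE-hard.
\end{thm}

\subsection{Slides}

Let $P$ be a convex $n$-gon, $n\geq5$, with vertices labelled by the indices of $d$. Call a triangulation $T$ of $P$ {\it admissible} if $q(T)\leq d$. Call it {\it almost admissible} if $q_i(T)\leq d_i+2$ for all $i$, and $q_i(T)\leq d_i$ with at most four exceptions.

Erasing a diagonal $\delta=\{i,j\}$ of $T$ gives a dissection. We write $t(T,\delta)$ for its toric cycle. Contracting $\delta$ to a point $*$ instead, and its two adjacent triangles to segments, gives two triangulated polygons joined at $*$, where a segment counts as a $2$-gon. We say that $T$ and $T'$ differ by a {\it slide along} $\delta$ if both contain $\delta$ and these contractions agree. Slides have three immediate properties.
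\begin{itemize}
\item[(a)] Two triangulations containing $\delta$ differ by a slide along $\delta$ if and only if $t(T,\delta)$ and $t(T',\delta)$ agree outside $\delta$. Indeed, these entries count the triangles of the contraction at the vertices other than $*$.
\item[(b)] A slide along $\{i,j\}$ preserves every triangle that contains neither $i$ nor $j$.
\item[(c)] A flip in a quadrilateral is a slide along any side of that quadrilateral which is a diagonal of $P$. Such a side exists since $n\geq5$.
\end{itemize}

\begin{lem}\label{slides}
Let $T$ and $T'$ be admissible.
\begin{enumerate}
\item The cycles $t(T,\delta)$ all lie in one component $[T]$ of $\T(d)$.
\item If $T$ and $T'$ differ by a slide, then $[T]=[T']$.
\item If $[T]=[T']$, then $T$ and $T'$ are joined by slides through almost admissible triangulations.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $ijk$ and $ijk'$ be the triangles adjacent to $\delta=\{i,j\}$. Mutating $t(T,\delta)$ along $\{k,k'\}$ gives $q(T)-2(\e_i+\e_j+\e_k)$. This is a vertex of $\T(d)$ depending only on the triangle $ijk$. Now use that the dual tree of $T$ is connected.

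(2) By (a), $t(T,\delta)$ and $t(T',\delta)$ differ by a multiple of $\e_i-\e_j$. The lattice points of the segment between them form a path in $\T(d)$.

(3) Suppose that a toric cycle has two different opposite pairs, with generators $\pm v$ and $\pm w$. Its fan contains the minimal resolution of the cone spanned by $v,w$ and that of the negative of this cone. So the two pairs are joined by a sequence of opposite pairs in which any two consecutive ones form the fan of $\PP^1\times\PP^1$.

A path in $\T(d)$ therefore gives a sequence of pairs $(t,\delta)$, with $t\in\T(d)$ and $\delta$ opposite for $t$, from some $(t(T,\delta),\delta)$ to some $(t(T',\delta'),\delta')$, with steps of two kinds. A step of the first kind keeps $\delta$ and changes $t$ only on $\delta$. A step of the second kind keeps $t$ and replaces $\delta_1$ by $\delta_2$, where $t=q(\Delta)$ for a dissection $\Delta$ whose quadrilateral has diagonals $\delta_1,\delta_2$.

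At a step of the second kind, $\Delta\cup\delta_1$ and $\Delta\cup\delta_2$ are almost admissible triangulations differing by a flip. List all these triangulations in order, with $T$ first and $T'$ last. By (a) and (c), consecutive ones differ by slides.
\end{proof}

\subsection{The cycle associated to a graph}

Consider a graph with a source and a target. Call two shortest paths from the source to the target {\it equivalent} if they are joined by a sequence of such shortest paths, consecutive ones differing in one vertex. Deciding whether two given shortest paths are equivalent is PSPACE-complete \cite{Bon}.

We may assume that every vertex lies on a shortest path and, after attaching a path to the target, that the shortest paths have length at least $3$. Number the vertices other than the target $0,\dots,N-1$, in order of nondecreasing distance from the source. Give the target the number $0$ as well. Write $k\to k'$ if $k=k'\neq0$, or if $k'$ comes one or two steps after $k$ on some shortest path. Note that $0\to0$ does not hold.

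A {\it route} is a set $R=\{0=k_0<k_1<\dots<k_p\}$ with $k_0\to k_1\to\dots\to k_p\to0$. Equivalently, it is a shortest path from which some pairwise non-consecutive inner vertices have been omitted. The gaps can be filled independently, so all shortest paths containing $R$ are equivalent. Thus a route has a well-defined {\it class}, and nested routes have the same class. Let $\sigma_R$ be the permutation of $\{0,\dots,N-1\}$ that sends each element of $R$ to its cyclic successor in $R$ and fixes everything else. Then $k\to\sigma_R(k)$ for all $k$.

\begin{constr}\label{hills}
Put $L=(N+1)(2N+11)$. We define a convex polygon $P_0$ whose boundary consists of $N$ {\it hills}, numbered $0,\dots,N-1$ in cyclic order. Hill $k$ is an ascent followed by a descent.
\begin{itemize}
\item Cut $[0,L]$ at the integers congruent to $k$ modulo $N$. The {\it ascent} has one vertex, called a {\it bin}, for each resulting interval, in increasing order. The {\it capacity} of a bin is the length of its interval.
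\item Take $0$, $L$, and the integers in $[0,L]$ that are congruent modulo $N$ to some $k'$ with $k\to k'$. The {\it descent} has one vertex, called a {\it post}, for each of these numbers, in decreasing order. Posts have capacity $0$. The side between consecutive posts $x'>x$ of a descent is a {\it slope}, with interval $[x,x']$.
\end{itemize}
Let $V$ be the number of vertices of $P_0$, and put
\[
C=4V^2+22,\qquad \Lambda=4C+10.
\]
Form the polygon $P$ by inserting $\Lambda(x'-x)$ {\it new vertices} into each slope with interval $[x,x']$. Put $d_i=2$ at each new vertex. Number the vertices of $P_0$ from $1$ to $V$. At the $\nu$-th one put $d_i=\Lambda c+V+\nu$, where $c$ is its capacity.
\end{constr}

The number $n$ of vertices of $P$ and all the $d_i$ are bounded by a polynomial in $N$. The point of the construction is that, when $k\to k'$, the interval of each slope of hill $k$ lies in the interval of a single bin of hill $k'$. To {\it send} the slope to hill $k'$ means to draw the triangle in $P_0$ spanned by the slope and this bin.

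Suppose that every slope is sent to some hill, that the resulting triangles do not overlap, and that the intervals received by each bin have total length equal to its capacity. We call this a {\it packing}. Complete a packing to a triangulation of $P_0$, and then join each new vertex to the bin that receives its slope. The result is a triangulation of $P$. It has $q_i=2$ at new vertices and $q_i\leq\Lambda c+V-2$ at a vertex of $P_0$ of capacity $c$, so it is admissible. Any two completions differ by flips in the polygons complementary to the packing. By Lemma~\ref{slides}(2), a packing therefore determines a component of $\T(d)$.

\subsection{From reroutings to deformations}

\begin{lem}\label{complete}
For a route $R$, sending all slopes of each hill $k$ to hill $\sigma_R(k)$ gives a packing. Let $T_R$ be an associated triangulation of $P$. If $R$ and $R'$ have the same class, then $[T_R]=[T_{R'}]$.
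\end{lem}

\begin{proof}
Two shortest paths differing in one vertex contain a common route, obtained by omitting that vertex. So for the last claim it suffices to treat routes $R'$ and $R=R'\sqcup\{k\}$. Every route belongs to such a pair, so this will also prove the first claim. Let $a$ and $b$ be the predecessor and the successor of $k$ in $R$. The numbers $a,k,b$ are distinct, and the two permutations differ only at $a$ and $k$:
\[
\sigma_R\colon\ a\mapsto k,\ k\mapsto b,\qquad\qquad \sigma_{R'}\colon\ a\mapsto b,\ k\mapsto k.
\]
Let $X$ consist of $0$, $L$, and the integers in $[0,L]$ congruent to $k$ or $b$ modulo $N$. Hills $a$ and $k$ both have a post at each $x\in X$. So we may send the slopes according to $\sigma_R$ below $x$ and according to $\sigma_{R'}$ above $x$. We claim that this is a packing $\Pi_x$.

Each bin is filled exactly, because a permutation is used at every height. To see that the triangles do not overlap, expand each bin to a short arc parametrized by its interval. Each hill becomes an arc of a circle along which the height rises from $0$ to $L$ and falls back to $0$. For a non-integer height $y$ and a cycle of the permutation used at $y$, take the convex hull of the parts above $y$ of the hills in that cycle. For fixed $y$ these hulls are disjoint, since only one cycle is nontrivial. They shrink as $y$ grows, since $R'\subset R$. So no two of their bounding chords cross. When the arcs are contracted back to bins, these chords sweep out our triangles. This proves the claim.

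The packings $\Pi_L$ and $\Pi_0$ are those of $R$ and $R'$. It remains to compare $\Pi_x$ and $\Pi_{x'}$ for consecutive elements $x<x'$ of $X$. The interval $[x,x']$ lies in the interval of a single bin $A$ of hill $k$ and in that of a single bin $A'$ of hill $b$. Let $W\subset P_0$ be the polygon with the following vertices, in cyclic order:
\[
\text{the posts of hill $a$ in $[x,x']$},\quad A,\quad \text{the posts of hill $k$ in $[x,x']$},\quad A'.
\]
The two packings differ only on the slopes of $W$. Every side of $W$ is a side of a triangle of $\Pi_x$ or $\Pi_{x'}$. Hence the triangles common to both packings lie outside $W$, and we may complete both packings in the same way outside $W$.

Inside $W$, draw the diagonal $AA'$. In each half of $W$, one packing is completed by joining every vertex to $A$, and the other by joining every vertex to $A'$. These agree after $AA'$ is contracted, and they still do when the new vertices are inserted. So the two triangulations of $P$ differ by a slide, and Lemma~\ref{slides}(2) applies.
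\end{proof}

\subsection{From deformations to reroutings}

We now read off a class of routes from an arbitrary almost admissible triangulation $T$ of $P$. The {\it apex} of a side of $P$ is the third vertex of the triangle containing it.

Let $i^-$ and $i^+$ be the sides of $P$ before and after the vertex $i$. Give each side a height $h$, equal to $0$ between hills, such that the jump $J_i=h(i^+)-h(i^-)$ is $\Lambda c$ at a vertex of $P_0$ of capacity $c$, and $-1$ at a new vertex. The numbers $\eta_i=d_i-3-J_i$ are nonnegative, with sum at most $2V^2$. Since $\sum J_i=0$ and $\sum(q_i-3)=-6$, we have $\sum(d_i-q_i)=\sum\eta_i+6$. The negative terms of this sum add up to at least $-8$. Hence
\begin{equation}\label{error}
\sum_i|q_i-3-J_i|\leq\sum_i|d_i-q_i|+\sum_i\eta_i\leq 2\sum_i\eta_i+22\leq C.
\end{equation}

Let $\epsilon=\{j,j+1\}$ be a side with apex $v$. Suppose that its triangle is the $p$-th one at $v$, counting from $v^+$. Counting the corners of the triangles in the polygon $v,v+1,\dots,j+1$ gives $\sum_{i=v+1}^{j}(q_i-3)=-p-1$. By \eqref{error},
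\begin{equation}\label{position}
|h(\epsilon)-h(v^+)+p+1|\leq C.
\end{equation}
As $1\leq p\leq q_v\leq J_v+3+C$, it follows that
\begin{equation}\label{range}
h(v^-)-2C-4\leq h(\epsilon)\leq h(v^+)+C.
\end{equation}

We need one more observation. If three consecutive vertices have $q_i\leq2$, then the middle one has $q_i=2$; otherwise $P$ would have at most four vertices. The two sides at such a vertex have the same apex. Therefore:
\begin{itemize}
\item[$(*)$] In a string of consecutive vertices with $q_i\leq2$, all sides joining two vertices of the string have the same apex.
\end{itemize}

For $\ell=1,\dots,L$, each descent has a string of $\Lambda$ new vertices along which $h$ drops from $\Lambda\ell$ to $\Lambda(\ell-1)$. We say that these have {\it level} $\ell$. Let $\epsilon_{k,\ell}$ be the middle side of this string in hill $k$, so $h(\epsilon_{k,\ell})=\Lambda(\ell-\frac12)$. Let $A_{k,\ell}$ be the bin of hill $k$ whose interval contains $[\ell-1,\ell]$. Call $\ell$ {\it good} for $T$ if $q_i\leq2$ at all new vertices of level $\ell$. All but at most four levels are good.

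\begin{lem}\label{levels}
For each good level $\ell$ there is a permutation $\sigma_\ell$ such that the apex of $\epsilon_{k,\ell}$ is $A_{\sigma_\ell(k),\ell}$ for all $k$. Let $R_\ell$ be the orbit of $0$. Then $\sigma_\ell$ acts on $R_\ell$ as the cyclic successor map, and $R_{\ell'}\subseteq R_\ell$ for all good $\ell'>\ell$.
\end{lem}

\begin{proof}
By $(*)$, the $\Lambda-1$ sides within the string of level $\ell$ in hill $k$ have a common apex $v$. So $q_v\geq\Lambda-1>2V+2$, and $v$ is a bin. The heights $h(v^\pm)$ are multiples of $\Lambda$, and $\Lambda/2>2C+4$. Hence \eqref{range} shows that the interval of $v$ contains $[\ell-1,\ell]$. This defines the map $\sigma_\ell$.

Suppose that $\epsilon_{k,\ell}$ and $\epsilon_{k',\ell}$ have the same apex, with $k\neq k'$. Their heights agree, so by \eqref{position} the positions of their triangles differ by at most $2C$. But the first triangle is in the middle of $\Lambda-1$ consecutive triangles based on hill $k$. The positions therefore differ by at least $\Lambda/2>2C$, a contradiction. Thus $\sigma_\ell$ is a permutation.

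Join the midpoint of each $\epsilon_{k,\ell}$ to its apex by a segment. These $N$ segments are disjoint. Let the {\it cap} of hill $k$ be the boundary arc from $A_{k,\ell}$ forward to the midpoint of $\epsilon_{k,\ell}$. The caps and segments with $k\in R_\ell$ form a simple closed curve. No segment can separate two of these caps in $P$, because the rest of the curve is connected. So the curve visits the caps in cyclic order, and it bounds a convex region meeting $\partial P$ exactly in these caps.

For $k\in R_\ell$ and good $\ell'>\ell$, the side $\epsilon_{k,\ell'}$ lies inside the cap of hill $k$. The segment from its midpoint to its apex crosses none of the previous segments, so it ends in one of these caps. Hence $\sigma_{\ell'}(R_\ell)\subseteq R_\ell$, and so $R_{\ell'}\subseteq R_\ell$.
\end{proof}

Divide the levels into $2N+11$ {\it blocks} of $N+1$ consecutive levels. Call a block {\it steady} for $T$ if all its levels are good and $R_\ell$ is constant on it. By Lemma~\ref{levels}, $R_\ell$ changes at most $N-1$ times. So at most $N+3$ blocks fail to be steady.

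\begin{lem}\label{sound}
The value of $R_\ell$ on a steady block is a route, and its class depends only on $T$. This class is unchanged by a slide between almost admissible triangulations.
\end{lem}

\begin{proof}
Let $R$ be the value, let $k\in R$, and let $k'$ be its cyclic successor in $R$. The block contains levels $\ell$ and $\ell+1$ with $\ell\equiv k'\pmod N$. The apexes of $\epsilon_{k,\ell}$ and $\epsilon_{k,\ell+1}$ are $A_{k',\ell}$ and $A_{k',\ell+1}$, and these are different bins. By $(*)$, hill $k$ must have a post at $\ell$. As $0<\ell<L$, this means that $k\to k'$. So $R$ is a route. The routes of different steady blocks are nested, so they have the same class.

Now let $T$ and $T'$ differ by a slide along $\{i,j\}$. Discard the blocks that are not steady for both. Also discard a block if it contains a level $\ell$ for which $i$ or $j$ is a new vertex of level $\ell$ or one of the bins $A_{k,\ell}$. A bin has capacity at most $N$, so $i$ and $j$ account for at most two blocks each. We have discarded at most $2(N+3)+4$ blocks, so one remains. For $\ell$ in this block, the triangles of $T$ on the sides $\epsilon_{k,\ell}$ avoid $i$ and $j$. By (b) they belong to $T'$. So $T$ and $T'$ have the same route on this block.
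\end{proof}

\subsection{Proof of Theorem~\ref{hard}}

By Theorem~\ref{main}, the problem is to decide whether $t$ and $t'$ are joined in $\T(d)$. The vertices of $\T(d)$ have polynomial size, and their fans, hence their neighbors, can be computed in polynomial time. So a path can be guessed one step at a time in polynomial space, and the problem is in PSPACE by Savitch's theorem \cite{Sav}.

Given shortest paths $R$ and $R'$ in a graph, form $d$ as in Construction~\ref{hills}. Put $t=t(T_R,\delta)$ and $t'=t(T_{R'},\delta')$ for any diagonals $\delta,\delta'$. These data can be written in unary in polynomial time. All $d_i$ are at least $2$ and some exceed $2$, so $D$ is negative definite.

If $R$ and $R'$ are equivalent, then $[T_R]=[T_{R'}]$ by Lemma~\ref{complete}. Conversely, the triangulation $T_R$ has $R_\ell=R$ for every $\ell$, and likewise for $R'$. So if $[T_R]=[T_{R'}]$, then Lemmas~\ref{slides}(3) and~\ref{sound} show that $R$ and $R'$ are equivalent. With Theorem~\ref{main}, this proves hardness.

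For the last assertion, we check that in these examples the other two equivalence relations agree with deformation equivalence of pairs. Suppose that the interiors are deformation equivalent, ignoring markings. Each of our pairs is the minimal resolution of a surface with a cusp. It is therefore recovered from any toric blowup by contracting the $(-1)$-curves of the boundary. So the two pairs are deformation equivalent after a relabelling by a dihedral symmetry of $d$. The entries at the vertices of $P_0$ exceed $2$ and are distinct modulo $\Lambda$, so this symmetry is trivial. Thus $\mathbf{s}(t,d)$ and $\mathbf{s}(t',d)$ are fiberwise-equivalent exactly when $t$ and $t'$ are joined in $\T(d)$.

Finally, the exchange matrices $(u_a\wedge u_b)$ of these two seeds have rank $2$ and polynomial binary size. A path in $\T(d)$ gives a sequence of mutations between them. For the converse, note that $t_i,t_i'<d_i$ at every vertex of $P_0$, and that two such vertices are adjacent in $P$. So the vectors of each seed generate $\Z^2$, a property preserved by mutation. A generating multiset is determined up to $\SL_2(\Z)$ by the numbers $u_a\wedge u_b$. Hence, if the matrices are mutation equivalent, then so are the multisets up to $\SL_2(\Z)$, and the seeds are fiberwise-equivalent. \qed

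\begin{rmk}
The upper bound in Theorem~\ref{hard} concerns pairs whose boundary components are listed. For seeds given without a fan we claim only hardness. Theorem~\ref{main} also shows that one can decide in polynomial space, from the cycle of a fan, whether $B$ determines $U$ up to strong deformation equivalence. We do not know whether that problem is PSPACE-hard.
\end{rmk}

\section{Cluster modular groups}

Let $\Aut(B)$ be the group of orientation preserving integral linear automorphisms of $B$. It acts on $\Def(B)$, and on marked toric models, by changing the marking. Let $G\subseteq\Aut(B)$ be the image of the cluster modular group of $\mathbf{s}(t,d)$. As in \cite[Section 5]{Man}, we disregard frozen vectors, so a seed is a multiset of vectors up to $\SL_2(\Z)$. Thus $g\in G$ if and only if some sequence of mutations carries the marked seed to its translate by $g$.

\begin{thm}\label{modular}
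The group $G$ is the stabilizer of the class of $Y(t,d)$ in $\Def(B)$. In particular it has finite index in $\Aut(B)$. This index is unbounded in the acyclic cases, and it exceeds $1$ in some negative definite cases. So \cite[Conjecture 5.3]{Man} is false.
\end{thm}

\begin{proof}
Given $g$, pass to a common refinement of the fan and its translate by $g$. The first statement is then the equivalence (1)$\Leftrightarrow$(2) of Theorem~\ref{main}. The set $\Def(B)$ is finite by the same theorem.

For the acyclic examples, take $d=(0,0,r,\dots,r)$ as in \eqref{normal}, with $r\geq5$. Every triangulation $T$ of the $r$-gon has $q_i(T)<r$. So, by Theorem~\ref{acyclic}, $\Def(B)$ is the set of all triangulations. The vectors of these seeds generate $\Z^2$, so no frozen vectors are needed.

Replace the generator $w_z$ by $w_z-rw_1$. Read from this new ray onwards, the new fan again has cycle $d$. Hence some $g\in\Aut(B)$ carries the old fan to the new one. On the new fan, the toric model of $T$ has cycle
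\[
(0,\ q_1-r,\ q_2,\dots,q_r,\ r).
\]
After $r-q_1$ mutations along $\{1,z'\}$, this becomes $(0,0,q_2,\dots,q_r,q_1)$. So $g$ acts on triangulations as a rotation by one step. The triangulation in which all diagonals share a vertex has $r$ distinct rotations. For this triangulation, $[\Aut(B):G]\geq r$.

For a negative definite example, take $n=12$, $d=(3,\dots,3)$ and $t=(1,3,1,3,\dots,1,3)$. The rays of even index are generated by $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$, and those of odd index by $\pm(2,1)$, $\pm(1,2)$, $\pm(-1,1)$. Using $(x,y)\mapsto x+y$, we see that $t$ has the following property: its even entries equal $3$, and some homomorphism $\Z^2\to\Z/3$ kills exactly the $v_i$ with $i$ odd.

An edge of $\T(d)$ leaving a vertex with this property adds $\e_i-\e_j$ with $i$ odd. Then $j$ is odd too, since $v_j=-v_i$. The shear changes each generator by a multiple of $v_i$, so the property is preserved. It therefore holds on the whole component of $t$, and it fails for the rotation of $t$ by one step. So this rotation is an element of $\Aut(B)$ that is not in $G$.
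\end{proof}

\end{document}
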